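\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\newcommand{\II}{\mathrm{II}}

\title{Ancient Ricci flows on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify, in every dimension, the compact ancient Ricci flows that are weakly PIC1 and whose boundary has all principal curvatures equal to~$1$. Up to isometry and time translation there are exactly two. One is the flat unit ball. The other is a rotationally symmetric solution of positive curvature that emerges from the ball. No bound on the curvature, diameter or volume is assumed. The classification was previously known for surfaces.
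\end{abstract}

\section{Introduction}

This paper is about Ricci flows on a manifold with boundary that have existed for an infinite time. We begin with the background of the question.

Hamilton's maximum principle for vector bundle sections~\cite{H86} is the main source of curvature conditions preserved by the Ricci flow on closed manifolds. Pulemotov~\cite{P08} proved a Hopf boundary point lemma for sections, with a view to carrying this theory over to manifolds with boundary. The boundary value problem best suited to such arguments is Shen's~\cite{Sh96}. It asks that the second fundamental form remain a fixed multiple of the induced metric. The curvature tensor then satisfies boundary conditions of mixed Dirichlet and Robin type; see also Cortissoz~\cite{Co09}. Other boundary conditions are studied in~\cite{P13}, \cite{G16a} and~\cite{Ch22}.

A basic problem for any geometric flow is to list its ancient solutions, since these describe what a solution can look like after it has run for a long time. In the absence of a boundary, deep results of this kind are available under curvature and noncollapsing assumptions; see, for instance, \cite{B20}, \cite{BDS21} and~\cite{BT26}. In the presence of a boundary, the only classification we know of is the recent theorem of Bang, Chen and Du~\cite{BCD26}. They showed that there is a unique positively curved ancient flow on a surface with bounded diameter and constant positive geodesic curvature of the boundary. For a related result on curve shortening flow, see~\cite{BL23}.

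Section~\ref{sec main} establishes the classification in all dimensions. Our curvature assumption is the weak PIC1 condition of~\cite{B08}. It follows from nonnegativity of the curvature operator, and in dimension three it means $\Ric\ge0$. Beyond dimension two the flow no longer reduces to a scalar equation, and we work with tensors throughout.

A boundary point argument enters at two key places. First, it yields estimates for all derivatives of the curvature up to the boundary. Unlike the estimates of~\cite{G16b}, which concern a different boundary condition, ours require no control of the boundary conformal class. Together with a result of~\cite{BCW19}, they show that every ancient solution comes from the flat ball. Second, it shows that the linearized problem on the ball makes nonnegative 2-tensors positive definite. The Krein--Rutman theorem then singles out one direction in which a solution can leave the ball. The remainder of the proof is an unstable manifold argument in DeTurck's gauge.

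Section~\ref{sec rate} computes the rate at which the nonflat solution leaves the ball. We stress that the boundary is umbilic throughout. Our method does not cover general convex boundaries.

\section{The classification of ancient solutions}\label{sec main}

Let $M$ be a compact connected manifold of dimension $n\ge2$ with nonempty boundary. Given a metric $g$, we write $\nu$ for the outward unit normal and $\rho$ for the distance to $\partial M$. The letters $X,Y$ denote vectors tangent to $\partial M$, and $\II(X,Y)=\langle\nabla_X\nu,Y\rangle$. The trace over $T\partial M$ is $\tr_\partial$. We consider the problem
\begin{equation}\label{flow}
\partial_tg=-2\Ric\ \text{ on }M,\qquad \II=\lambda g\ \text{ on }T\partial M,
\end{equation}
with a constant $\lambda\ge0$. Solutions are smooth up to the boundary. A solution is \emph{ancient} if its time interval is unbounded below. Rescaling reduces the case $\lambda>0$ to $\lambda=1$. The closed Euclidean unit ball $(B,\delta)$ is then a stationary solution.

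For $n\ge4$, the curvature tensor $R$ is \emph{weakly PIC1} if
\[
R_{1313}+\kappa^2R_{1414}+R_{2323}+\kappa^2R_{2424}-2\kappa R_{1234}\ge0
\]
for all orthonormal four-frames and all $\kappa\in[0,1]$. For $n\le3$ the term will mean $\Ric\ge0$. When $n\ge4$, the choice $\kappa=0$ shows that any two eigenvalues of $R(v,\cdot,v,\cdot)$ on $v^\perp$ have a nonnegative sum. Hence, in every dimension, the condition implies
\begin{equation}\label{pinch}
\Ric\ge0,\qquad |R|\le C\scal.
\end{equation}

\begin{theorem}\label{main}
Let $n\ge2$ and $\lambda=1$.
\begin{enumerate}
\item Problem~\eqref{flow} has an $O(n)$-invariant solution $g_*(t)$ on $B$ with maximal time interval $(-\infty,0)$. It has positive curvature operator and converges smoothly to $\delta$ as $t\to-\infty$.
\item Let $g(t)$ be a weakly PIC1 ancient solution of~\eqref{flow} on $M$. Then there is a diffeomorphism $\Phi\colon M\to B$ such that either $g(t)=\Phi^*\delta$ for all $t$, or $g(t)=\Phi^*g_*(t+t_0)$ for some $t_0$ and all $t$.
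\end{enumerate}
\end{theorem}

The proof requires some preparation. Let $D_t$ be the time derivative compatible with the evolving metric; on vector fields, $D_tV=\partial_tV-\Ric V$. We use the standard formulas
\begin{equation}\label{evol}
(D_t-\Delta)R=Q(R),\qquad (D_t-\Delta)\nabla T=\nabla(D_t-\Delta)T+R*\nabla T;
\end{equation}
see~\cite{H86} and~\cite{H93}. Here $T$ is any tensor, $*$ denotes a universal contraction, and $Q$ is quadratic. As an operator on 2-forms, $Q(R)$ is nonnegative whenever $R$ is.

At a boundary point, reflection in $T\partial M$ splits a tensor $T$ into an even part $T^+$ and an odd part $T^-$. Suppose a symmetric 2-tensor $h$ satisfies $h(X,\nu)=0$ along a boundary with $\II=\lambda g$. Differentiating tangentially gives
\[
(\nabla_Xh)(Y,\nu)=\lambda\bigl(h(\nu,\nu)g(X,Y)-h(X,Y)\bigr).
\]
The variation of $\II(X,Y)$ in the direction $h$ is
\[
\tfrac12\bigl((\nabla_\nu h)(X,Y)-(\nabla_Xh)(Y,\nu)-(\nabla_Yh)(X,\nu)+h(\nu,\nu)\II(X,Y)\bigr).
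\]
These formulas explain the meaning of the boundary conditions
\begin{equation}\label{bc}
\begin{aligned}
h(X,\nu)&=0,\\
(\nabla_\nu h)(X,Y)&=\lambda h(\nu,\nu)g(X,Y),\\
(\nabla_\nu h)(\nu,\nu)&=2\lambda\tr_\partial h-(n-1)\lambda h(\nu,\nu).
\end{aligned}
\end{equation}
Given the first, the second says that the variation of $\II-\lambda g$ vanishes. Given the first two, the third says that $\dv h-\frac12\nabla\tr h$ is tangent to $\partial M$. Note that~\eqref{bc} implies
\begin{equation}\label{trace bc}
\partial_\nu\tr h=2\lambda\tr_\partial h.
\end{equation}

Identities of the following kind go back to~\cite{Sh96} and~\cite{Co09}. The indices refer to an orthonormal basis of $T\partial M$, and $E_{ij}=R_{i\nu j\nu}$.

\begin{lemma}\label{identities}
For a solution of~\eqref{flow}, the Ricci tensor satisfies~\eqref{bc}. On $\partial M$ we have $R^-=0$, $D_t\nu=0$, and
\begin{equation}\label{R bc}
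\begin{aligned}
\nabla_\nu R_{ijkl}&=\lambda\bigl(-2R_{ijkl}+E_{ik}g_{jl}+E_{jl}g_{ik}-E_{il}g_{jk}-E_{jk}g_{il}\bigr),\\
\nabla_\nu R_{i\nu j\nu}&=\lambda\Bigl(2\sum_kR_{ikjk}-(n-3)E_{ij}\Bigr).
\end{aligned}
\end{equation}
Moreover, the tensors $U_k=\nabla^kR$ satisfy
\begin{equation}\label{odd}
U_k^-=P_k(\nu,U_0,\dots,U_{k-1})\quad\text{on }\partial M.
\end{equation}
Here $P_k$ is a universal sum of contractions of copies of $g$ and $\nu$ with products $\lambda^pU_{j_1}\otimes\dots\otimes U_{j_q}$, where $q\ge1$ and $p+\sum_a(j_a+2)=k+2$. If $\lambda=0$, then every $U_k$ is even.
\end{lemma}

\begin{proof}
The Codazzi equation gives $R_{ijk\nu}=0$, that is, $R^-=0$. In particular, $\Ric(X,\nu)=0$. So the normal line is independent of time, and $D_t\nu=0$. The tensor $\Ric=-\frac12\partial_tg$ satisfies the second condition in~\eqref{bc} because $\II-\lambda g$ stays zero. It satisfies the third by the contracted Bianchi identity.

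Differentiating $R_{ijl\nu}=0$ tangentially, we find
\[
\nabla_kR_{ijl\nu}=\lambda(R_{ijkl}-g_{ik}E_{jl}+g_{jk}E_{il}).
\]
The second Bianchi identity now gives the first line of~\eqref{R bc}. Subtracting its trace from the formula for $\nabla_\nu\Ric_{ij}$ gives the second line.

This proves~\eqref{odd} for $k=0,1$, and we continue by induction. Permuting the derivative indices of $U_k$ changes it by terms $U_i*U_j$ with $i+j=k-2$. Consider an odd component of $U_k$. If one of its derivative indices is tangential, move that index to the front. The component is then obtained by differentiating the identity for $U_{k-1}^-$ along $\partial M$, using $\nabla_X\nu=\lambda X$. If all the derivative indices are normal, use
\[
\nabla^2_{\nu,\nu}U_{k-2}=D_tU_{k-2}-\sum_i\nabla^2_{i,i}U_{k-2}+\sum_{i+j=k-2}U_i*U_j.
\]
The terms with tangential derivatives have just been treated. Since $D_t\nu=0$, we have $(D_tU_{k-2})^-=D_tP_{k-2}$. By~\eqref{evol}, this involves only $U_0,\dots,U_{k-1}$. Each step respects the stated homogeneity. When $\lambda=0$, the same induction gives $U_k^-=0$, because contractions of even tensors are even.
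\end{proof}

The next lemma collects some comparison geometry. We claim no novelty for it; see~\cite{L14} for the inradius bound and for the question of bounding the diameter.

\begin{lemma}\label{geometry}
Suppose $\Ric\ge0$ and $\II=\lambda g$ with $\lambda>0$. Then the Bishop--Gromov inequality holds on $M$, and the normal exponential map of $\partial M$ is injective up to the least focal distance. If $\lambda=1$, the diameter of $M$ is at most a constant $D(n)$. If, in addition, $g$ is flat, then $(M,g)$ is isometric to $(B,\delta)$.
\end{lemma}

\begin{proof}
By convexity, shortest curves between interior points avoid $\partial M$. So the usual proof of the Bishop--Gromov inequality applies. The Riccati equation gives $\rho\le1/\lambda$ and, in the sense of distributions, $\Delta\rho\le-(n-1)\lambda$.

Let $x$ be a cut point of $\partial M$ with $\rho(x)$ minimal. Suppose $\rho(x)$ is below the least focal distance. By the usual first variation argument, exactly two shortest segments from $\partial M$ reach $x$, and they meet at angle $\pi$. Near $x$ we have $\rho=\min(\rho_1,\rho_2)$ for the corresponding smooth distance functions. The hypersurface $\{\rho_1=\rho_2\}$ consists of cut points, so the restriction of $\rho_1+\rho_2$ to it has a minimum at $x$. At $x$, the gradient of $\rho_1+\rho_2$ vanishes, and so does its Hessian in the direction of the segments. Thus $\Delta(\rho_1+\rho_2)\ge0$ there. This contradicts $\Delta\rho_i\le-(n-1)\lambda$.

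Now let $\lambda=1$. The field $-(2-\rho)\nabla\rho$ has divergence at least $1$. For Lipschitz $f$ this gives
\[
\int_Mf^2\le2\int_{\partial M}f^2+4\int_M|f||\nabla f|,
\quad\text{so}\quad
\int_Mf^2\le16\Bigl(\int_M|\nabla f|^2+\int_{\partial M}f^2\Bigr).
\]
Let $u$ be an eigenfunction for the first positive Neumann eigenvalue $\sigma$. Reilly's formula yields
\[
\sigma\int_M|\nabla u|^2\ge\int_M|\nabla^2u|^2+\int_{\partial M}|\nabla u|^2.
\]
Taking $f=|\nabla u|$, we get $\sigma\ge1/16$. On the other hand, if $D$ is the diameter, cutoff functions on two disjoint balls of radius $D/2$ give $\sigma\le C(n)D^{-2}$ by volume doubling.

If $g$ is flat, the focal distance is $1$, and $g=d\rho^2+(1-\rho)^2g|_{\partial M}$ on $\{\rho<1\}$. Since $\rho\le1$ and $M$ is smooth and connected, $M$ is the cone over the unit sphere.
\end{proof}

We use the boundary point principle in the form below. It plays the role of the Hopf lemma of~\cite{P08}, with a weight added to absorb Robin terms. A \emph{lower support} for $f$ at a point is a smooth function that equals $f$ at the point and is at most $f$ nearby.

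\begin{lemma}\label{hopf}
Let $g(t)$ solve~\eqref{flow} on $[t_0,t_1]$, with $t_1-t_0\le1$, $0<\lambda\le1$, $\Ric\ge0$ and $|R|\le\Lambda$. Let $f\ge0$ be continuous, and let $A,b\ge0$. Assume that, wherever $t>t_0$ and $f>0$, there is a lower support $\varphi$ satisfying
\[
(\partial_t-\Delta)\varphi\le A(f+b)\qquad\text{or}\qquad\partial_\nu\varphi\le A(f+b)
\]
at that point, according as it lies in the interior or on the boundary. Then
\[
f\le C(n,\Lambda,A)\bigl(\max f(\cdot,t_0)+b\bigr).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{geometry}, $\rho$ is smooth on a collar of uniform width. There $|\nabla^2\rho|$ and $|\partial_t\rho|$ are uniformly bounded. Cutting off, we obtain a function $\psi$ that equals $\rho$ near $\partial M$ and has $|\psi|+|\nabla\psi|+|\nabla^2\psi|+|\partial_t\psi|\le C$. Put
\[
w=e^{(A+1)\psi-L(t-t_0)}(f+b).
\]
Suppose $w$ attains its maximum at a point with $t>t_0$ and $f>0$, and replace $f$ by $\varphi$ near that point. On the boundary, $\partial_\nu\psi=-1$ gives $\partial_\nu w<0$. In the interior, $\nabla w=0$ gives $(\partial_t-\Delta)w\le(C-L)w$. Both are impossible if $L$ is large.
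\end{proof}

We now extend Shi's derivative estimates to the boundary. The function $|\nabla^kR|^2$ does not satisfy a usable boundary inequality. We obtain one by subtracting an extension of the odd part of $\nabla^kR$.

\begin{lemma}\label{shi}
Let $g(t)$ solve~\eqref{flow} on $[0,1]$, with $0<\lambda\le1$, $\Ric\ge0$ and $|R|\le\epsilon\le\Lambda$. Then, for every $k$ and $\tau\in(0,1)$,
\[
|\nabla^kR|\le C(n,k,\Lambda,\tau)\,\epsilon\quad\text{on }M\times[\tau,1].
\]
\end{lemma}

\begin{proof}
We first extend the normal. Let $N$ solve the linear Dirichlet problem
\[
D_tN=\Delta N,\qquad N|_{\partial M}=\nu,\qquad N(0)=-\nabla\psi(0),
\]
with $\psi$ as above. It is smooth for $t>0$, and $\nabla N$ is continuous up to $t=0$. The maximum principle bounds $|N|$.

Set $Z=\nabla N-\lambda\,\mathrm{Id}$. On $\partial M$ we have $Z(X)=0$, and therefore $\sum_i(\nabla_iZ)(e_i)=(n-1)\lambda Z(\nu)$. Also $\Delta N=D_t\nu=0$ there. It follows that
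\[
\partial_\nu|Z|^2=2\langle(\nabla_\nu Z)(\nu),Z(\nu)\rangle=-2(n-1)\lambda|Z(\nu)|^2\le0.
\]
By~\eqref{evol}, $(\partial_t-\Delta)|Z|^2\le C(|Z|^2+1)$. Lemma~\ref{hopf} gives $|\nabla N|\le C$.

Define $W_0=R$ and $W_k=U_k-P_k(N,U_0,\dots,U_{k-1})$ on all of $M$. Each $W_k$ is even on $\partial M$. Assume inductively that $|U_j|\le C\epsilon$ on $[\tau/2,1]$ for $j<k$. The structure of $P_k$, the equation for $N$ and~\eqref{evol} give
\[
|P_k|\le C\epsilon,\qquad|\nabla P_k|+|(D_t-\Delta)P_k|+|P_{k+1}|\le C(|U_k|+\epsilon).
\]
Only first derivatives of $N$ occur in these bounds, since $(D_t-\Delta)N=0$. Hence
\[
(\partial_t-\Delta)|W_k|^2\le-2|\nabla W_k|^2+C(|W_k|^2+\epsilon^2).
\]
The components of $(\nabla_\nu U_k)^+$ are components of $U_{k+1}^-=P_{k+1}$. Thus
\[
\partial_\nu|W_k|^2=2\langle(\nabla_\nu W_k)^+,W_k\rangle\le C(|W_k|^2+\epsilon^2).
\]
The same two inequalities hold for $W_{k-1}$, and $2|\nabla W_{k-1}|^2\ge|W_k|^2-C\epsilon^2$. So Lemma~\ref{hopf} applies to
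\[
f=(t-\tau/2)|W_k|^2+|W_{k-1}|^2
\]
with $b=\epsilon^2$. This completes the induction.
\end{proof}

Lemmas~\ref{geometry} and~\ref{shi} make Hamilton's compactness theorem~\cite{H95} available for such flows, given a lower bound on the volume of unit balls. Indeed, the collar has uniform width and is uniformly bi-Lipschitz to a product. Hence $\partial M$ has bounded geometry. One uses Fermi coordinates on the collar and normal coordinates elsewhere.

\begin{lemma}\label{curv bound}
Let $g(t)$, $t\in[0,1]$, be a weakly PIC1 solution of~\eqref{flow} with $\lambda=1$ and $\vol(M,g(1))\ge v>0$. Then $|R|\le C(n,v)$ at time $1$.
\end{lemma}

\begin{proof}
We use the following result. A complete nonflat ancient Ricci flow without boundary that has bounded curvature and is weakly PIC1 cannot have Euclidean volume growth. See \cite[Lemma~4.2]{BCW19}, which extends \cite[\S11.4]{Pe02}.

Suppose the lemma fails along a sequence $g_j$. Put $K_j(t)=\max|R_{g_j(t)}|$. Choose $t_j$ maximizing $tK_j(t)$, and set $Q_j=K_j(t_j)$. Then $t_jQ_j\to\infty$, and $K_j\le2Q_j$ on $[t_j/2,t_j]$. The volume is nonincreasing in time. So, by Lemma~\ref{geometry}, balls of radius $r\le1$ have volume at least $c(n,v)r^n$.

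Rescale by $Q_j$ around a point of maximal curvature at time $t_j$. A subsequence converges smoothly to a complete nonflat ancient flow with bounded curvature and Euclidean volume growth. It is weakly PIC1. If it has no boundary, we have a contradiction. Otherwise its boundary is totally geodesic, and it suffices to check that its double is a smooth flow.

By Lemma~\ref{identities}, whose proof is local, all the $U_k$ of the limit are even. The Jacobi equation then shows that, in Fermi coordinates, each metric has an even Taylor series in $\rho$. So each time slice has a smooth double. A function $u$ has an even or odd Taylor series in $\rho$ exactly when all the tensors $\nabla^ku$ have that parity on the boundary. For time-independent $u$,
\[
D_t\nabla^ku=\sum_{j<k}\nabla^j\Ric*\nabla^{k-j}u.
\]
This linear system has even coefficients, so it preserves parity. The smooth structure of the double is therefore independent of time, and the doubled flow is smooth. This again contradicts the quoted result.
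\end{proof}

We turn to two linear problems on $(B,\delta)$, with $\lambda=1$. They are posed for a symmetric 2-tensor $h$ and a vector field $V$:
\begin{align}
\partial_th&=\Delta h, &&h\text{ satisfies }\eqref{bc};\label{lin h}\\
\partial_tV&=\Delta V, &&\langle V,\nu\rangle=0,\quad\langle\partial_\nu V-V,X\rangle=0\ \text{ on }\partial B.\label{lin V}
\end{align}
To principal order, each component in an adapted frame satisfies a Dirichlet or a Neumann condition. So the standard existence theory and Schauder estimates apply~\cite{So65}.

\begin{lemma}\label{linear}
There are numbers $0<\gamma<\mu$ and a positive definite $O(n)$-invariant tensor field $h_0$ on $B$ with the following properties.
\begin{enumerate}
\item If $h$ solves~\eqref{lin h}, and $h(0)$ is nonnegative and not identically zero, then $h(t)$ is positive definite on $B$ for $t>0$.
\item The field $e^{\mu t}h_0$ solves~\eqref{lin h}. There is a positive linear functional $\ell$ with $\ell(h_0)=1$ such that every solution satisfies
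\[
\bigl|h(t)-\ell(h(0))e^{\mu t}h_0\bigr|\le Ce^{(\mu-\gamma)t}\max|h(0)|,\qquad t\ge0.
\]
\item Every solution of~\eqref{lin V} satisfies $|V(t)|\le Ce^{(\mu-\gamma)t}\max|V(0)|$ for $t\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the negative part of the least eigenvalue of $h$. Where $f>0$, a lower support is $-h(\xi,\xi)$, with $\xi$ a unit eigenvector extended as a constant field. At a boundary point, $\xi$ may be chosen tangent or normal. In both cases~\eqref{bc} gives $-\partial_\nu h(\xi,\xi)\le(n-1)f$. By Lemma~\ref{hopf} with $b=0$, nonnegativity is preserved.

Suppose $h\ge0$. Fix a constant unit vector $\xi$ and put $u=h(\xi,\xi)$. On $\partial B$, write $\xi=\xi^\top+\xi_\nu\nu$. Since $u\ge h(\nu,\nu)\xi_\nu^2$, we have
\begin{equation}\label{coupling}
\partial_\nu u+(n-1)u\ge h(\nu,\nu)|\xi^\top|^2+2\xi_\nu^2\tr_\partial h\ge0.
\end{equation}
Assume $u$ vanishes somewhere at a time $t_1>0$. The strong maximum principle and the scalar Hopf lemma give $u\equiv0$ for $t\le t_1$. Both $\xi^\top$ and $\xi_\nu$ are nonzero on a dense subset of $\partial B$. So~\eqref{coupling} forces $h=0$ on $\partial B$ for $0<t\le t_1$. By~\eqref{trace bc}, the nonnegative caloric function $\tr h$ vanishes there together with its normal derivative. The Hopf lemma yields $h\equiv0$. This proves the first assertion.

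Consider the Banach space of continuous symmetric tensor fields with $h(X,\nu)=0$ on $\partial B$. Problem~\eqref{lin h} defines a semigroup $S_t$ on it; Lemma~\ref{hopf}, applied to $|h|^2$, gives the required bound. The operator $S_1$ is compact by the Schauder estimates. It maps every nonzero element of the cone of nonnegative fields into the interior of that cone.

For such an operator, the Krein--Rutman theorem \cite[Theorem~19.3]{D85} states the following. The spectral radius is positive and is an algebraically simple eigenvalue, with an eigenvector in the interior of the cone. All other eigenvalues have smaller modulus. Call this eigenvalue $e^\mu$ and the eigenvector $h_0$. The operators $S_t$ and the action of $O(n)$ commute with $S_1$. So $S_th_0=e^{\mu t}h_0$, and $h_0$ is invariant. The spectral projection defines $\ell$, and the spectral gap gives the second assertion. By~\eqref{trace bc},
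\[
\mu\int_B\tr h_0=2\int_{\partial B}\tr_\partial h_0>0.
\]
We may therefore take $\gamma<\mu$.

Finally, let $V$ solve~\eqref{lin V}, and put $h=\mathcal L_V\delta$. This solves the heat equation, and $h(X,\nu)=0$. The second condition in~\eqref{bc} holds because diffeomorphisms of $B$ preserve the equation $\II=g$. The third holds because
\begin{equation}\label{dtV}
\dv h-\tfrac12\nabla\tr h=\Delta V=\partial_tV
\end{equation}
is tangent to $\partial B$. Since $\int_B\tr h=2\int_B\dv V=0$ at all times, the second assertion forces $\ell(h)=0$. Thus, for $t\ge1$, both $h$ and $\nabla h$ are bounded by $Ce^{(\mu-\gamma)t}\max|V(0)|$. Integrating~\eqref{dtV} gives the third assertion.
\end{proof}

\begin{lemma}\label{backward}
Let $g(t)$ be a weakly PIC1 ancient solution of~\eqref{flow} with $\lambda=1$. Then $M$ can be identified with $B$ so that
\[
\|g(t)-\delta\|_{C^k}=O(e^{at})\quad\text{as }t\to-\infty,
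\]
for every $k$ and every $a<\mu$.
\end{lemma}

\begin{proof}
Translate time so that $g(0)$ is defined, and consider $t\le0$. Put
\[
K(t)=\max_M|R|,\qquad m(t)=\int_M\scal=-\frac d{dt}\vol(M).
\]
The volume is at least its value at $t=0$, so $K$ is bounded by Lemma~\ref{curv bound}. The volume is bounded above by Lemma~\ref{geometry}, so $m$ is integrable on $(-\infty,0]$. By~\eqref{trace bc},
\begin{equation}\label{m prime}
m'=2\int_{\partial M}\tr_\partial\Ric+\int_M\bigl(2|\Ric|^2-\scal^2\bigr)\ge-Am
\end{equation}
for a constant $A>0$.

We claim that $K\le Cm$. Compare the maximum of $\scal$ with its average on a ball of radius $r\le1$. Using~\eqref{pinch} and Lemma~\ref{shi}, we obtain
\[
K(\tau)\le Cr^{-n}m(\tau)+Cr\sup_{[\tau-1,\tau]}K.
\]
Fix $t$ and set $K^*=\sup_{\tau\le t}e^{A(\tau-t)}K(\tau)<\infty$. By~\eqref{m prime}, $e^{A(\tau-t)}m(\tau)\le m(t)$ for $\tau\le t$. Hence $K^*\le Cr^{-n}m(t)+Cre^AK^*$, and a small fixed $r$ proves the claim.

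Now~\eqref{m prime} gives $|m'|\le Cm$. Since $m$ is integrable, it tends to $0$ as $t\to-\infty$. Lemma~\ref{shi} gives $|\nabla^kR|\le C_km$. So $g(t)$ converges smoothly, as $t\to-\infty$, to a flat metric with $\II=g$. By Lemma~\ref{geometry}, we may identify the limit with $(B,\delta)$. Then
\begin{equation}\label{close}
\|g(t)-\delta\|_{C^k}\le C_k\int_{-\infty}^tm.
\end{equation}

If $m$ vanishes at one time, it vanishes identically and we are done. Assume $m>0$. For any $t_j\to-\infty$, a subsequence of $\Ric(t+t_j)/m(t_j)$ converges smoothly on compact time intervals. The limit $h$ is a nonnegative solution of~\eqref{lin h} on $B\times\mathbb R$. It is nonzero at every time because $|m'|\le Cm$. By Lemma~\ref{linear}, it is positive definite.

Since the sequence was arbitrary, $\Ric\ge c\,m\,g$ for some $c>0$ and all sufficiently negative $t$. Consequently every limit satisfies $h(\tau)\ge c'\max|h(\tau)|\,h_0$, with $c'>0$ independent of $\tau$. In particular, $\ell(h(\tau))\ge c'\max|h(\tau)|$. Apply the second assertion of Lemma~\ref{linear} starting from time $\tau$, and let $\tau\to-\infty$. This shows that $h$ is a positive multiple of $e^{\mu t}h_0$. Therefore $m'/m\to\mu$ as $t\to-\infty$, and~\eqref{close} completes the proof.
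\end{proof}

The last preliminary step is DeTurck's reduction; compare~\cite{Sh96} and~\cite{P13}. Given a background metric $\bar g$, let $W^k=\hat g^{ij}(\hat\Gamma^k_{ij}-\bar\Gamma^k_{ij})$. Consider the problem
\begin{equation}\label{deturck}
\begin{gathered}
\partial_t\hat g=-2\Ric_{\hat g}+\mathcal L_W\hat g,\\
\hat g(X,\bar\nu)=0,\qquad\II_{\hat g}=\hat g|_{T\partial M},\qquad\bar g(W,\bar\nu)=0\quad\text{on }\partial M.
\end{gathered}
\end{equation}
By the computation preceding~\eqref{bc}, the linearized boundary conditions are, to principal order, Dirichlet for the odd part and Neumann for the even part. So this is a parabolic boundary value problem. For $\bar g=\delta$, its linearization at $\delta$ is exactly~\eqref{lin h}.

Let $g(t)$ solve~\eqref{flow} with $\lambda=1$. Suppose the diffeomorphisms $F(t)$ solve the harmonic map heat flow from $(M,g(t))$ to $(M,\bar g)$, with
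\begin{equation}\label{free}
F(\partial M)\subset\partial M,\qquad dF(\nu)\perp\partial M.
\end{equation}
Then $\hat g=F_*g$ solves~\eqref{deturck}, and $\partial_tF=-W\circ F$. Conversely, this ordinary differential equation turns a solution of~\eqref{deturck} into a solution $F^*\hat g$ of~\eqref{flow}.

\begin{lemma}\label{forward}
Let $\lambda=1$. An ancient solution of~\eqref{flow} on $(-\infty,t_1]$ extends past $t_1$. Any two extensions agree wherever both are defined.
\end{lemma}

\begin{proof}
Take $\bar g=g(t_1)$. In Fermi coordinates on the target, \eqref{free} consists of one Dirichlet and $n-1$ Neumann conditions. The identity map satisfies them at every time, because the normal line does not move.

Start the harmonic map heat flow from the identity at time $t_1-\eta$. For small $\eta$ it consists of diffeomorphisms up to time $t_1$, and it is smooth for $t>t_1-\eta$. The resulting solution of~\eqref{deturck} satisfies all the compatibility conditions at $t_1$. So it continues smoothly past $t_1$, and hence so does $g$.

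Given two extensions, the same construction works for both on $[t_1-\eta,t_1+\eta]$ if $\eta$ is small. The two solutions of~\eqref{deturck} agree up to $t_1$, and therefore afterwards by parabolic uniqueness. The two families of maps then solve the same ordinary differential equation and agree at $t_1$. So the extensions agree near $t_1$. A continuation argument finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix $\alpha\in(0,1)$ and a number $a$ with
\[
\max(\mu-\gamma,\mu/2)<a<\mu.
\]
Let $\mathcal X^k_b$ be the space of fields on $B\times(-\infty,T]$ with finite norm
\[
\sup_{t\le T}e^{-bt}\|u\|_{C^{k+\alpha,(k+\alpha)/2}(B\times[t-1,t])}.
\]
We use the same notation on $\partial B$. The time $T$ will be taken very negative.

Consider the inhomogeneous versions of~\eqref{lin h} and~\eqref{lin V}, for $k\ge2$. Take interior data in $\mathcal X^{k-2}_b$, Dirichlet data in $\mathcal X^k_b$, and first-order boundary data in $\mathcal X^{k-1}_b$. There is a unique solution in $\mathcal X^k_b$, with a bound independent of $T$, provided that $b>\mu$ in the case of~\eqref{lin h} and $b>\mu-\gamma$ in the case of~\eqref{lin V}. To see this, split the data by a partition of unity into pieces supported on time intervals of length $2$. Solve forward from zero for each piece, and add the results. Lemma~\ref{lin h}'s growth bounds, stated in Lemma~\ref{linear}, and the Schauder estimates make the sum converge geometrically. The same growth bounds give uniqueness.

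Lemma~\ref{linear} also shows that a solution $h\in\mathcal X^2_a$ of the homogeneous problem~\eqref{lin h} is a multiple of $e^{\mu t}h_0$. Indeed, $c=e^{-\mu\tau}\ell(h(\tau))$ is independent of $\tau$, and
\[
|h(t)-ce^{\mu t}h_0|\le Ce^{(\mu-\gamma)(t-\tau)}e^{a\tau}\longrightarrow0\quad\text{as }\tau\to-\infty.
\]

\emph{The solutions in DeTurck's gauge.} Take $\bar g=\delta$ and write $\hat g=\delta+h$. Problem~\eqref{deturck} becomes~\eqref{lin h} with error terms. These are at least quadratic in $h$ and its derivatives. They contain at most two derivatives in the interior and at most one in the first-order boundary conditions. The Dirichlet condition is unchanged.

If $h\in\mathcal X^2_a$, the error terms are admissible data of weight $2a>\mu$. Let $w\in\mathcal X^2_{2a}$ solve the linear problem with these data. Then $h-w$ solves the homogeneous problem, so
\begin{equation}\label{expansion}
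\hat g=\delta+ce^{\mu t}h_0+w,\qquad w\in\mathcal X^2_{2a},
\end{equation}
for some $c\in\mathbb R$.

Conversely, fix $c$. The equation for $w$ is a fixed point problem in $\mathcal X^2_{2a}$. On bounded sets its Lipschitz constant is $O(e^{aT})$, and the image of $0$ has norm $O(e^{2(\mu-a)T})$. Thus each $c$ occurs in~\eqref{expansion} for a solution $\hat g_c$. Any two solutions with the same $c$ agree near $t=-\infty$. By uniqueness, $\hat g_0=\delta$, each $\hat g_c$ is $O(n)$-invariant, and
\begin{equation}\label{shift}
\hat g_c(t+\tau)=\hat g_{ce^{\mu\tau}}(t).
\end{equation}
The Schauder estimates show that $w$ is smooth and that all its derivatives are $O(e^{2at})$.

The field $W$ of $\hat g_c$ is tangent to $\partial B$ and decays exponentially with all its derivatives. So $\partial_tF=-W\circ F$ has a unique solution tending to the identity as $t\to-\infty$. Put $g_c=F^*\hat g_c$. This is an $O(n)$-invariant ancient solution of~\eqref{flow} that converges to $\delta$. Relation~\eqref{shift} holds for $g_c$ as well.

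\emph{The sign of the curvature.} The field $V_0=\dv h_0-\frac12\nabla\tr h_0$ is radial and tangent to $\partial B$, so it vanishes on $\partial B$. It also satisfies $\Delta V_0=\mu V_0$ with $\mu>0$. Hence $V_0=0$, and $W$ is $O(e^{2at})$ with all its derivatives. Equation~\eqref{deturck} gives
\begin{equation}\label{leading}
\Ric_{\hat g_c}=-\tfrac12c\mu e^{\mu t}h_0+O(e^{2at}).
\end{equation}
Near $t=-\infty$, the Ricci curvature is therefore positive if $c<0$ and negative if $c>0$.

\emph{Proof of the first assertion.} Write $g_{-1}(t)=ds^2+\phi(s)^2g_{S^{n-1}}$. For very negative $t$, positivity of the radial Ricci curvature gives $\phi''<0$ for $s>0$. We have $\phi'(0)=1$, and $\phi'=\phi>0$ on the boundary. Hence $0<\phi'<1$ for $s>0$. So the eigenvalues $-\phi''/\phi$ and $(1-\phi'^2)/\phi^2$ of the curvature operator are positive. At the center, that operator is a positive multiple of the identity.

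Extend $g_{-1}$ to its maximal interval by Lemma~\ref{forward}. It remains $O(n)$-invariant. We check that the least eigenvalue $\kappa$ of its curvature operator stays positive. While $\kappa>0$, the function $f=1/\kappa$ has the lower support $1/R(\xi,\xi)$. Here $\xi$ is a unit eigenvector, extended by radial parallel transport and by $D_t\xi=0$. Since $Q(R)\ge0$, the interior inequality of Lemma~\ref{hopf} holds. On the boundary $R$ is even, so we may take $\xi\in\Lambda^2T\partial B$ or $\xi=\nu\wedge X$. In both cases~\eqref{R bc} gives $(\nabla_\nu R)(\xi,\xi)\ge-n\kappa$. Lemma~\ref{hopf} therefore bounds $f$ on compact time intervals, and $\kappa$ cannot reach $0$.

We now have $\partial_\nu\scal>0$ by~\eqref{trace bc}, and $(\partial_t-\Delta)\scal\ge\frac2n\scal^2$. So the maximal time is finite. Translating it to $0$ gives $g_*$.

\emph{Proof of the second assertion.} Identify $M$ with $B$ as in Lemma~\ref{backward}. We seek maps $F(x,t)=x+V(x,t)$ into $\mathbb R^n$ such that
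\[
\partial_tF=\Delta_{g(t)}F,
\]
with the boundary conditions
\[
|F|^2=1,\qquad\Pi_x\bigl(\partial_\nu F-\langle\partial_\nu F,F\rangle F\bigr)=0.
\]
Here $\nu$ is the normal for $g(t)$, and $\Pi_x$ is the Euclidean projection onto $x^\perp$. At $g=\delta$ and $V=0$, the linearization in $V$ is~\eqref{lin V}. The remaining terms are at least quadratic in $V$, or contain $g-\delta$ or its first derivatives as a factor.

Apply Lemma~\ref{backward} with an exponent between $a$ and $\mu$. It shows that the norm of $g-\delta$ in every $\mathcal X^k_a$ tends to $0$ as $T\to-\infty$. Since $a>\mu-\gamma$, the contraction principle gives a solution $V\in\mathcal X^4_a$, which is smooth by parabolic regularity.

For very negative $t$, the map $F(t)$ is $C^1$-close to the identity and preserves $\partial B$. So it is a diffeomorphism of $B$. The vector $\partial_\nu F-\langle\partial_\nu F,F\rangle F$ is orthogonal to $F$ and parallel to $x$. Hence it vanishes, and~\eqref{free} holds.

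Thus $F_*g$ solves~\eqref{deturck}, and $F_*g-\delta\in\mathcal X^2_a$. It follows that $F_*g=\hat g_c$ for some $c$. Since $\partial_tF=-W\circ F$ and $F$ tends to the identity, we get $g=g_c$ near $t=-\infty$. By~\eqref{pinch} and~\eqref{leading}, $c\le0$. If $c=0$, then $g=\delta$ near $-\infty$. If $c<0$, then~\eqref{shift} shows that $g$ is a time translate of $g_*$ there. Lemma~\ref{forward} extends these equalities to the whole time interval.
\end{proof}

\begin{remark}
Apart from~\eqref{pinch}, the weak PIC1 condition was used only in Lemma~\ref{curv bound}. The classification therefore also holds for ancient solutions that satisfy~\eqref{pinch} and have bounded curvature near $t=-\infty$. This includes all such solutions with nonnegative sectional curvature.
\end{remark}

\begin{remark}
The curvature assumption cannot be dropped altogether. By~\eqref{leading}, the ancient solution $g_1$ has negative Ricci curvature near $t=-\infty$.
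\end{remark}

We record a consequence for solutions that are not ancient. It says that a long-lived solution is close to a fixed one-parameter family of metrics, whatever its initial data.

\begin{corollary}
Given $n$, $k$ and $v,\eta>0$, there is $L$ with the following property. Let $g(t)$, $t\in[-L,0]$, be a weakly PIC1 solution of~\eqref{flow} with $\lambda=1$ and $\vol(M,g(0))\ge v$. Then $M$ is diffeomorphic to $B$. After a diffeomorphism, $g(0)$ is $\eta$-close in $C^k$ to $\delta$ or to one of the metrics $g_*(t)$.
\end{corollary}

\begin{proof}
Take counterexamples with $L\to\infty$. By Lemmas~\ref{geometry}, \ref{shi} and~\ref{curv bound}, a subsequence converges smoothly to a weakly PIC1 ancient solution on a compact manifold. Theorem~\ref{main} gives a contradiction.
\end{proof}

\section{The rate of departure from the ball}\label{sec rate}

Rotational symmetry reduces the eigenvalue problem for $h_0$ to a scalar one. This lets us determine the exponent $\mu$. Below, $I_p$ is the modified Bessel function of the first kind and $r=|x|$.

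\begin{theorem}
The number $\mu$ is the unique positive root of
\begin{equation}\label{bessel}
(\mu-n+2)\,I_{n/2}(\sqrt\mu)=\sqrt\mu\,I_{n/2-1}(\sqrt\mu).
\end{equation}
As $t\to-\infty$, the function $e^{-\mu t}\scal_{g_*(t)}$ converges smoothly to a positive multiple of $r^{1-n/2}I_{n/2-1}(\sqrt\mu\,r)$.
\end{theorem}

\begin{proof}
By~\eqref{leading}, the limit $u$ exists and is a positive multiple of $\tr h_0$. It is radial and satisfies $\Delta u=\mu u$, which gives the stated formula.

For a metric $ds^2+\phi^2g_{S^{n-1}}$, put $K_1=-\phi''/\phi$ and $K_2=(1-\phi'^2)/\phi^2$. Then $(\phi^2K_2)'=2\phi\phi'K_1$. Let $k_1,k_2$ be the limits of $e^{-\mu t}K_1$ and $e^{-\mu t}K_2$ for $g_*$. We obtain $k_1=k_2+rk_2'/2$, and hence
\[
u=2(n-1)k_1+(n-1)(n-2)k_2=(n-1)r^{1-n}(r^nk_2)'.
\]
Therefore $(n-1)k_2(1)=\int_0^1ur^{n-1}\,dr=u'(1)/\mu$. Formula~\eqref{trace bc} now reads
\[
u'(1)=2u(1)-2(n-1)k_1(1)=u(1)+\frac{n-2}\mu\,u'(1).
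\]
Since $u'(1)/u(1)=\sqrt\mu\,I_{n/2}(\sqrt\mu)/I_{n/2-1}(\sqrt\mu)$, this is~\eqref{bessel}.

Any positive root exceeds $n-2$. In that range, both this Bessel quotient and $1-(n-2)/\mu$ are positive and nondecreasing in $\mu$, the former strictly so. Their product can equal $1$ only once.
\end{proof}

\end{document}
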